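# Sharp limits on the flow of quantum correlations in noisy Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far quantum discord and entanglement of formation can differ in bosonic Gaussian states. Their difference is the net flow of locally inaccessible information to the environment. We prove that its magnitude is less than one nat per mode of the smallest of the three systems involved, and that this constant is optimal. When the measured party has fewer modes than the other party, we find the exact region of attainable entanglement–discord pairs. We also find this region for two-mode squeezed thermal states, where it shows that an upper bound published in 2010 is incorrect. For these states, discord and entanglement can cross only up to a universal entanglement of about 2.14 ebits. All results allow arbitrary measurements and decompositions.

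## I. Introduction

Quantum discord (QD) [1] and entanglement of formation (EoF) agree on pure states but respond differently to noise. Their difference equals a net flow of locally inaccessible information (LII) between a bipartite system and its environment [2]. Renger *et al.* measured this difference for two-mode squeezed (TMS) microwave states with noise injected into one arm [3]. They observed a crossover from EoF > QD to QD > EoF and related it to quantum key distribution. Their analysis covers one noise model, which leaves two questions. How large can the flow be in any Gaussian state, and where can a crossover occur?

The closest earlier work is that of Adesso and Datta [4], who introduced Gaussian QD independently of Giorda and Paris [5]. For two modes, they reported that separable states have at most one nat of QD. They found numerically that the two directional discords differ by at most one nat, and inferred from these numerics a lower bound on QD at fixed EoF. They also stated an upper bound, according to which QD never exceeds EoF from two ebits on. Gaussian measurements were later proved optimal for a large two-mode family [6]. Recently, Gaussian decompositions were proved optimal for the EoF of two-mode [7] and multimode [8] Gaussian states, and for its Rényi versions [9]. These results reduce each quantity to a matrix optimization but do not compare QD with EoF.

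Here we make this comparison for any number of modes. We prove and extend the one-nat statements and the lower bound of Ref. [4]. We disprove its upper bound and find the exact replacement for squeezed thermal states. Our lower bound combines a recoverability argument of Seshadreesan and Wilde [10] with Ref. [9]. The upper boundaries require separate arguments.

## II. Model

Parties A and B hold $m_A$ and $m_B$ modes of a Gaussian state $\rho$, and $m=\min(m_A,m_B)$. An environment E with $m_E\ge1$ modes holds a Gaussian purification. The covariance matrix $V$ of $\rho$ obeys $V+i\Omega\ge0$, where $\Omega$ is the symplectic form, so the vacuum has $V=\mathbb 1$. Entropies $S$ are in nats. A thermal mode with $N$ photons has entropy

$$g(N)=(1+N)\ln(1+N)-N\ln N .$$

We pay particular attention to the two-mode squeezed thermal states,

$$V=\begin{pmatrix}a\,\mathbb 1&c\,\sigma_z\\ c\,\sigma_z&b\,\mathbb 1\end{pmatrix},\qquad c\ge0. \tag{1}$$

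They describe a TMS state with arbitrary phase-insensitive loss, gain and noise in both arms. Both the ideal and the fitted model of Ref. [3] have this form.

## III. Entanglement of formation and quantum discord

Let $J_{A|B}$ be the supremum of the mutual information $I(A:X)$ over all measurements on B with outcome $X$. We denote the EoF of $\rho$ by $\mathcal E$. As in Ref. [3], the QD and the LII flow are

$$D_A=I(A:B)-J_{A|B},\qquad \Delta_A=D_A-\mathcal E .$$

Exchanging the parties gives $D_B$ and $\Delta_B$.

A pure Gaussian state with covariance matrix $\gamma$ is locally equivalent to $m$ TMS vacua and further vacuum modes [11]. We write $N_i(\gamma)\ge0$ for the photon numbers per arm. We use four known results.

**(i)** The EoF of a Gaussian state is

$$\mathcal E=\min_{\text{pure }\gamma\le V}\ \sum_i g(N_i), \tag{2}$$

and it is additive on products of Gaussian states [8].

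**(ii)** The supremum of the fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$ over separable $\sigma$ is $e^{-G}$ [9], where

$$G=\min_{\text{pure }\gamma\le V}\ \sum_i\ln(1+N_i). \tag{3}$$

**(iii)** For every channel from B to a system $X$, there is a channel $\mathcal R$ from $X$ to B with

$$I(A:B)-I(A:X)\ge-\ln F\big(\rho,\mathcal R(\rho_{AX})\big).$$

This holds on separable Hilbert spaces [12].

**(iv)** The Koashi–Winter relation $\mathcal E+J_{B|E}=S_B$ holds, as do its versions with the parties permuted [13].

Two applications of (iv) give $D_A=S_B-J_{E|B}$, and hence

$$\Delta_A=J_{B|E}-J_{E|B}. \tag{4}$$

The flow therefore changes sign when B and E are exchanged.

By (i) and (iv), QD is additive on products of Gaussian states. Gaussian decompositions arise from Gaussian measurements on the purifying system. It therefore suffices to optimize $J_{A|B}$ over projections onto the displaced copies of a pure Gaussian state, with some covariance matrix $\Gamma$. The conditional covariance matrix of A depends on $\Gamma$ only through $(V_B+\Gamma)^{-1}\le V_B^{-1}$. It is thus continuous in $V$ uniformly in $\Gamma$, so $D_A$ is continuous in $V$.

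## IV. Results and discussion

Our first result locates QD at a given EoF. Define

$$\lambda(\mathcal E)=\ln\big[1+g^{-1}(\mathcal E)\big].$$

**Result 1.** *Every Gaussian state satisfies*

$$m\,\lambda(\mathcal E/m)\ \le\ D_A\ <\ m_B+\lambda(\mathcal E). \tag{5}$$

*The lower curve is approached at every $\mathcal E$, for all mode numbers. If $m_A>m_B$, the closure of the set of attainable pairs $(\mathcal E,D_A)$ is the entire region between the two curves.*

Appendix A proves the inequalities, and Appendix C constructs states that fill the region. For $m=1$, the lower curve is the one inferred in Ref. [4]. The two boundaries are approached by opposite arrangements. QD is smallest when the entanglement is spread evenly over the modes, and largest when it is concentrated in one pair.

The antisymmetry of Eq. (4) then gives a bound in which all three parties enter equally.

**Result 2.** *Every Gaussian state satisfies*

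$$|\Delta_A|,\quad|\Delta_B|,\quad|D_A-D_B|\ <\ \min(m_A,m_B,m_E). \tag{6}$$

*The constant is optimal for each of the three quantities and all mode numbers.*

No energy constraint is needed. For example, a single environmental mode supports a net flow of less than one nat, however large and strongly squeezed A and B are. Separable Gaussian states have less than $m$ nats of QD, so $D_A\ge m$ certifies entanglement.

We next turn to two modes. Every entangled state of the form (1) can be written as

$$a=\cosh2r+y\tau^2,\qquad b=\cosh2r+y,\qquad c=\sinh2r+y\tau, \tag{7}$$

with $r>0$, $y\ge0$ and $\tanh r\le\tau\le\coth r$. Every such state has $\mathcal E=g(N)$, where $N=\sinh^2r$. This normal form is known [14], and Appendix B includes a short derivation. Define

$$\ell(w)=\frac{w\ln w}{w-1},\qquad \Phi(r,v)=\ell\big(1+(\sinh r+v\cosh r)^2\big)-\ell(v^2). \tag{8}$$

By continuity, $\ell(0)=0$, $\ell(1)=1$ and $\Phi(r,\infty)=\ln(1+N)$.

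**Result 3.** *For squeezed thermal states with $\mathcal E=g(N)>0$, the closure of the set of attainable discords is the interval*

$$\ln(1+N)\ \le\ D_A\ \le\ \max\Big\{g(N),\ \max_{0\le v\le\infty}\Phi(r,v)\Big\}. \tag{9}$$

*The equation $\max_v\Phi(r,v)=g(N)$ has exactly one positive solution $N_*$, and $N_*>1$. For $0<N<N_*$, there are mixed states with $\Delta_A<0$, with $\Delta_A=0$ and with $\Delta_A>0$. For $N>N_*$, every mixed squeezed thermal state has $\Delta_A<0$ and $\Delta_B<0$.*

The key step is that the noise $y$ leaves the EoF unchanged, while QD is a convex function of a suitably transformed noise variable. The largest QD therefore occurs at $y=0$ or as $y\to\infty$. The limit is $\Phi(r,v)$, with

$$v=\frac{1-\tau\tanh r}{\tau-\tanh r}. \tag{10}$$

Evaluating the closed form (8) gives $N_*\approx1.14$. This corresponds to $2.14$ ebits, or to a squeezing $r$ of about $8.1$ dB. These decimal values are not used in the proofs. Above this level, no combination of phase-insensitive loss, gain and noise produces a crossover.

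The upper bound stated in Ref. [4] reads $\max\{g(N),\Phi(r,0)\}$ in our notation. It fails for every $0<N<N_*$, because $\partial_v\Phi>0$ at $v=0$. A finite example is Eq. (7) with $N=1$, $\tau=4/3$ and $y=90$:

$$a=163,\qquad b=93,\qquad c=120+2\sqrt2 .$$

Both $\mathcal E$ and the bound of Ref. [4] equal $2\ln2\approx1.386$. The standard formula for QD, Eq. (B1), gives

$$D_A\approx g(46)-g(35.008)-g(0.008175)+g(0.75094)\approx1.418 .$$

The threshold disappears if A receives a second mode. Since $1+\ln(1+N)>g(N)$ for all $N$, Result 1 shows that three-mode states can have a positive flow at arbitrarily large entanglement.

Finally, consider the ideal model of Ref. [3], in which $n$ noise photons are added to one arm of a TMS vacuum. In the limit of strong input squeezing, both flows tend to

$$\Delta(n)=g(n)-\ln(en)-g\!\left(\frac{(1-n)^2}{4n}\right),\qquad0<n<1 . \tag{11}$$

Appendix D shows that this function has exactly one zero, which lies between $0.25$ and $0.26$. This is the constant $n_*$ found numerically in Ref. [3]. The coherent information, an achievable secret key rate [15], tends to $-\ln(en)$. Key can therefore still be distilled for $n_*<n<1/e$, where the net flow already points toward the environment.

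In summary, QD and EoF of Gaussian states differ by less than one nat per mode. We have found their exact joint range for $m_A>m_B$ and for two-mode squeezed thermal states, and the exact lower boundary in all cases. We have not determined the exact upper boundary for general states with $m_A\le m_B$. In particular, it remains open whether Eq. (9) holds for two-mode states with phase-sensitive noise.

## Appendix

### A. Bounds for any number of modes

We first prove

$$G\le D_A<G+m_B. \tag{A1}$$

The lower bound follows the argument of Ref. [10]. Measurements with finitely many outcomes approach $J_{A|B}$. For such a measurement, $X$ is classical, so the recovered state $\mathcal R(\rho_{AX})$ in (iii) is separable. By (ii), $I(A:B)-I(A:X)\ge G$. Taking the infimum gives $D_A\ge G$.

For the upper bound, we write the entropy of a $k$-mode Gaussian state as

$$S(V)=k\ln\frac e2+\frac12\int_0^1\ln\det(V+is\Omega)\,ds . \tag{A2}$$

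This follows by integration from $\det(V+is\Omega)=\prod_j(\nu_j^2-s^2)$, where $\nu_j$ are the symplectic eigenvalues.

Fix a pure $\gamma\le V$. The state $\rho$ is a mixture of copies of this pure state, displaced by a classical Gaussian variable $\xi$. Measure B with a pure Gaussian covariance matrix $\Gamma$. The state of AB is pure given $\xi$, and the state of A is pure given $\xi$ and $X$. Hence $S_{AB}=I(\xi:AB)$ and $S(A|X)=I(\xi:A|X)$. The chain rule gives

$$S_B-S_{AB}+S(A|X)=S_B-I(\xi:X)-\big[I(\xi:AB)-I(\xi:AX)\big]. \tag{A3}$$

The infimum of the left side over $\Gamma$ is $D_A$. The bracket is nonnegative by data processing, and

$$I(\xi:X)=\frac12\ln\frac{\det(V_B+\Gamma)}{\det(\gamma_B+\Gamma)} . \tag{A4}$$

Choose coordinates on B in which $\gamma_B$ is in Williamson form, and take $\Gamma=\mathbb 1$. Since $is\Omega<\mathbb 1$ for $0\le s<1$, Eq. (A2) gives

$$S_B<m_B\ln\frac e2+\frac12\ln\det(V_B+\mathbb 1).$$

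This is the Gaussian case of Wehrl's inequality [16]. Combining it with Eqs. (A3) and (A4), we obtain

$$D_A<m_B\ln\frac e2+\frac12\ln\det(\gamma_B+\mathbb 1)=m_B+\sum_i\ln(1+N_i).$$

The minimizer of Eq. (3) now gives Eq. (A1).

To obtain Eq. (5), note that

$$\lambda'\big(g(N)\big)=\frac1{(1+N)\ln(1+1/N)}$$

is positive and increases with $N$. Thus $\lambda$ is increasing and convex with $\lambda(0)=0$, and hence superadditive. The minimizer of Eq. (2) gives

$$G\le\sum_i\lambda\big(g(N_i)\big)\le\lambda(\mathcal E).$$

The minimizer of Eq. (3) has $\sum_ig(N_i)\ge\mathcal E$, so Jensen's inequality gives

$$G=\sum_{i=1}^m\lambda\big(g(N_i)\big)\ge m\,\lambda(\mathcal E/m).$$

Together with Eq. (A1), these prove Eq. (5).

For Eq. (6), let $h(N)=g(N)-\ln(1+N)=N\ln(1+1/N)$. This function increases strictly from $0$ toward $1$, so $G\le\mathcal E<G+m$. Equation (A1) then yields

$$-\min(m_A,m_B)<\Delta_A<m_B .$$

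Applying the same inequality to the state of AE and using Eq. (4) gives

$$-m_E<\Delta_A<\min(m_A,m_E).$$

Hence $|J_{B|E}-J_{E|B}|<\min(m_A,m_B,m_E)$. Permuting the parties gives the same bound for $\Delta_B=J_{A|E}-J_{E|A}$ and for $D_A-D_B=J_{B|A}-J_{A|B}$.

### B. Squeezed thermal states

**Normal form.** Put $C=\cosh2r$, $T=\tanh r$, and

$$M=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad M_r=\begin{pmatrix}\cosh2r&\sinh2r\\ \sinh2r&\cosh2r\end{pmatrix}.$$

The state (1) is obtained by two-mode squeezing of a product of thermal states, so $M\ge M_r$ for some $r\ge0$. Take the smallest such $r$, which is positive for an entangled state. Then $M-M_r$ is singular.

If $M\ne M_r$, its kernel vector $w$ obeys $w^{\mathsf T}(\partial_rM_r)w\le0$, since otherwise $r$ could be lowered. This forces $w\propto(1,-\tau)$ with

$$(1+\tau^2)\sinh2r\le2\tau\cosh2r,$$

which is equivalent to $T\le\tau\le1/T$. Thus $M=M_r+yuu^{\mathsf T}$ with $u=(\tau,1)^{\mathsf T}$. This is Eq. (7).

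Every state (7) has $\mathcal E\le g(N)$ by Eq. (2). For the reverse inequality, let $W$ be the mean of the variances of $q_A-\tau q_B$ and $p_A+\tau p_B$. Then

$$W(V)=\kappa(r),\qquad \kappa(r)=(1+\tau^2)\cosh2r-2\tau\sinh2r .$$

Suppose that a pure $\gamma\le V$ is locally equivalent to a TMS vacuum with $r'<r$. Let its local symplectic matrices have singular values $e^{\pm\alpha}$ and $e^{\pm\beta}$, with $\alpha,\beta\ge0$. Von Neumann's trace inequality and the bound $\cosh(\alpha+\beta)\le1+\frac12(\sinh\alpha+\sinh\beta)^2$ give

$$\begin{aligned}W(\gamma)&\ge\cosh2r'\,(\cosh2\alpha+\tau^2\cosh2\beta)-2\tau\sinh2r'\cosh(\alpha+\beta)\\&\ge\kappa(r')+2\cosh2r'\,(\sinh^2\alpha+\tau^2\sinh^2\beta)-\tau\sinh2r'\,(\sinh\alpha+\sinh\beta)^2 .\end{aligned}$$

For every $r'<r$ we have $(1+\tau^2)\sinh2r'<2\tau\cosh2r'$. By the Cauchy–Schwarz inequality, the last two terms therefore have a nonnegative sum. The same condition shows that $\kappa$ decreases strictly on $[0,r]$. Hence $W(\gamma)>W(V)$, contradicting $\gamma\le V$. This proves $\mathcal E=g(N)$.

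**Convexity of QD.** Heterodyne detection is optimal for these states [4–6], so

$$D_A=g\!\left(\tfrac{b-1}2\right)-g\!\left(\tfrac{\nu_+-1}2\right)-g\!\left(\tfrac{\nu_--1}2\right)+g\!\left(\tfrac{\mu-1}2\right). \tag{B1}$$

Here $\nu_+\nu_-=ab-c^2$, $\nu_+-\nu_-=|a-b|$ and $\mu=a-c^2/(b+1)$.

Define $d(s,t)=\det[M+\mathrm{diag}(s,t)]$. Then $\mu+s=d(s,1)/(b+1)$ and $\det(V+is\Omega)=d(s,-s)\,d(-s,s)$. Equation (A2) turns Eq. (B1) into

$$D_A=\frac12\int_{-1}^1\ln\frac{(b-s)\,d(s,1)}{(b+1)\,d(s,-s)}\,ds . \tag{B2}$$

Each factor is affine in $y$, and the state at $y=0$ is pure. Therefore

$$D_A=g(N)+\frac12\int_{-1}^1\ln\frac{(1+yk_B)(1+yk_{AX})}{(1+yk_X)(1+yk_{AB})}\,ds, \tag{B3}$$

where

$$k_B=\frac1{C-s},\qquad k_{AB}=u^{\mathsf T}[M_r+\mathrm{diag}(s,-s)]^{-1}u,$$

$$k_X=\frac1{C+1},\qquad k_{AX}=u^{\mathsf T}[M_r+\mathrm{diag}(s,1)]^{-1}u .$$

Both matrices are positive definite for $|s|<1$. Any positive definite $P$ obeys $u^{\mathsf T}P^{-1}u\ge u_2^2/P_{22}$, and inversion reverses the matrix order. Thus

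$$k_X\le k_B\le k_{AB},\qquad k_X\le k_{AX}\le k_{AB}. \tag{B4}$$

Moreover, $k_B$ increases with $s$, while $k_{AX}$ does not increase. Let $s_*$ be the supremum of those $s\in(-1,1)$ with $k_B\le k_{AX}$, or $-1$ if there are none. The constant $k_*=k_B(s_*)$ then lies between $k_B(s)$ and $k_{AX}(s)$ for every $s$.

Now introduce the noise variable

$$z=\frac{yk_*}{1+yk_*}\in[0,1),\qquad\text{for which}\qquad 1+yk=\frac{1+z(k/k_*-1)}{1-z}.$$

The factors $1-z$ cancel in Eq. (B3). The second $z$ derivative of the integrand is

$$\psi(k_X)^2+\psi(k_{AB})^2-\psi(k_B)^2-\psi(k_{AX})^2,\qquad \psi(k)=\frac{k-k_*}{k_*+z(k-k_*)} .$$

The function $\psi$ increases and vanishes at $k_*$. By Eq. (B4), one of $\psi(k_B)$ and $\psi(k_{AX})$ lies in $[\psi(k_X),0]$, and the other lies in $[0,\psi(k_{AB})]$. The second derivative is therefore nonnegative, and $D_A$ is convex in $z$.

**The limit of large noise.** Let $\tau>T$ and $Q=(C+1)(\tau-T)^2$. As $s$ runs from $-1$ to $1$, the coefficient of $y$ in $d(s,1)$ runs linearly from $Q$ to $Q+2$. The coefficient in $d(s,-s)$ runs linearly from $Q$ to $v^2Q$.

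An affine function running from $Q$ to $wQ$ has mean logarithm $\ln Q+\ell(w)-1$. Equation (10) gives $2/Q=p^2$, where $p=\sinh r+v\cosh r$. Hence Eq. (B2) tends to $\Phi(r,v)$ as $y\to\infty$.

For $\tau=T$, the two coefficients are $1+s$ and $(1-T^2)(1+s)$. The limit is then $\ln(1+N)=\Phi(r,\infty)$. In both cases, convexity gives

$$D_A\le(1-z)\,g(N)+z\,\Phi(r,v). \tag{B5}$$

This proves the upper bound in Eq. (9). The lower bound is Eq. (5) with $m=1$. At fixed $r$, the family (7) is connected and approaches both bounds, because $v$ takes all values in $[0,\infty]$. By continuity, all intermediate values occur.

**The threshold.** Set $R(r)=\max_v\Phi(r,v)-g(N)$, a continuous function. We have

$$\Phi(r,0)-g(N)=h(1/N)-h(N),$$

which is nonnegative for $N\le1$. Since $\ell(v^2)=o(v)$ and $\ell'>0$, we also have $\partial_v\Phi>0$ at $v=0$ for every $r>0$. Thus $R>0$ for $0<N\le1$.

For $N\ge1$, we use $\ln(1+x)\ge2x/(2+x)$, valid for $x\ge0$. It gives

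$$\ell'(1+p^2)\le\frac1{2+p^2},\qquad \frac{d}{dr}g(\sinh^2r)\ge2\tanh2r . \tag{B6}$$

Put $\eta=p/\cosh r$. Using $\partial_rp=Tp+1/\cosh r$ and $\tanh2r>1/2$, we find

$$(2+p^2)\tanh2r-p\,\partial_rp=\Big(2+\frac{\eta^2}2\Big)\tanh2r-\eta>\Big(1-\frac\eta2\Big)^2\ge0 .$$

Hence $\partial_r\Phi<2\tanh2r$, and $\Phi-g$ decreases strictly with $r$ for every finite $v$. The same holds at $v=\infty$, where $\Phi-g=-h(N)$. Since the maximum over $v$ is attained, $R$ decreases strictly for $N\ge1$.

It remains to show that $R$ becomes negative. We have $\ell(w)\ge w$ for $w\le1$ and $\ell(w)\ge\ln w+1/w$ for $w\ge1$, so $\ell(w)\ge\ln(1+w)$. Integrating the first inequality in Eq. (B6) and using $2+p^2\le2(1+N)(1+v^2)$ gives

$$\Phi(r,v)\le\Phi(r,0)+\ln\frac{2+p^2}{(2+N)(1+v^2)}\le\Phi(r,0)+\ln2 .$$

Therefore $\limsup_{r\to\infty}R\le\ln2-1<0$. So $R$ has exactly one zero, at some $N_*>1$.

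For $N>N_*$, Eq. (B5) gives $\Delta_A<0$ whenever $y>0$. The class (1) is symmetric under exchange of the parties, so $\Delta_B<0$ as well. For $0<N<N_*$, the connected family with $y>0$ contains both signs of $\Delta_A$, and hence a zero. This completes the proof of Result 3.

### C. States that approach the bounds

**Discord below the EoF.** Take $m$ copies of the state (7) with $\tau=T$ and $g(N)=\mathcal E/m>0$, leaving all other modes in vacuum. By additivity, the EoF is $\mathcal E$ for all $y$. As $y$ grows, QD passes continuously from $\mathcal E$ to the limit $m\lambda(\mathcal E/m)$. This fills the part of the region (5) below the diagonal.

Each copy has $d(-1,1)=0$, so one of its symplectic eigenvalues is $1$ and a single mode purifies it. Its flow tends to $-h(N)$ as $y\to\infty$, and then to $-1$ as $N\to\infty$. Taking $\min(m_A,m_B,m_E)$ copies and permuting the parties shows that Eq. (6) is optimal.

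**Discord above the EoF.** Prepare modes $A_1B$ in a TMS vacuum with $N$ photons per arm, and a mode $A_2$ in vacuum. Draw a circular complex Gaussian variable $\xi$ with $\langle|\xi|^2\rangle=x$. Displace B by $\xi$ and $A_2$ by $K\xi$. For large $K$, party $A=A_1A_2$ holds an almost classical record of the noise.

Heterodyne detection of $A_2$ determines $\xi$ up to a Gaussian error of variance $x/(1+K^2x)\le K^{-2}$. The conditional state of $A_1B$ therefore has entropy at most $\epsilon_K$, where $\epsilon_K\to0$ as $K\to\infty$, uniformly in $x$. EoF does not increase on average under local measurements, and it is at least the coherent information. Together with Eq. (2), this gives

$$g(N)-\epsilon_K\le\mathcal E\le g(N). \tag{C1}$$

The bracket in Eq. (A3) is at most

$$I(\xi:AB)-I(\xi:A_2)=S(A_1B|A_2)\le\epsilon_K,$$

because measuring $A_2$ cannot lower the conditional entropy. If $\Gamma$ has eigenvalues $t$ and $1/t$, Eq. (A4) gives

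$$e^{2I(\xi:X)}=\Big(1+\frac{2x}{2N+1+t}\Big)\Big(1+\frac{2x}{2N+1+1/t}\Big)\le1+2x+\frac{x^2}{(1+N)^2}.$$

Since $S_B=g(N+x)\ge1+\ln x$, Eq. (A3) implies

$$D_A\ge1+\ln x-\frac12\ln\Big[1+2x+\frac{x^2}{(1+N)^2}\Big]-\epsilon_K .$$

Together with Eq. (5), this shows that $D_A\to1+\ln(1+N)$ as $x,K\to\infty$. For $N=0$, the mode $A_1$ can be omitted.

Now fix a target value $\mathcal E_0=g(N)$. Combine one such block with $m_B-1$ blocks that have $N=0$. This uses $m_B+1$ modes of A. By Eq. (C1), the EoF tends to $\mathcal E_0$ as $K\to\infty$, uniformly in $x$. QD is continuous in $x$, equals $\mathcal E_0$ at $x=0$, and tends to $m_B+\lambda(\mathcal E_0)$ as $x,K\to\infty$. This fills the region above the diagonal and completes the proof of Result 1.

### D. Noise injection at strong squeezing

The ideal model of Ref. [3] has $a=\cosh2r_0$, $b=a+2n$ and $c=\sinh2r_0$, where $r_0$ is the input squeezing. For $0<n<1$, the smallest solution of $\det(M-M_r)=0$ is

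$$e^{2r}=\frac{e^{2r_0}+n}{1+ne^{2r_0}},$$

in agreement with Ref. [3]. As $r_0\to\infty$, we obtain $N\to(1-n)^2/(4n)$. The relations $\nu_+\nu_-=1+2na$ and $\nu_+-\nu_-=2n$ show that $S_A-S_{AB}$ and $S_B-S_{AB}$ both tend to $-\ln(en)$. For either direction of measurement, $\mu\to1+2n$. This proves Eq. (11).

Differentiating gives

$$\Delta'(n)=\ln\Big(1+\frac1n\Big)-\frac1n+\frac{1-n^2}{n^2}\operatorname{artanh}n=\ln\Big(1+\frac1n\Big)-\sum_{j\ge1}\frac{2n^{2j-1}}{4j^2-1}.$$

This decreases strictly, so $\Delta$ is strictly concave. Its limits are $2\ln2-2<0$ at $n=0$ and $2\ln2-1>0$ at $n=1$, so it has exactly one zero. Substitution gives $\Delta(0.25)\approx-0.009$ and $\Delta(0.26)\approx0.005$.

## References

[1] H. Ollivier and W. H. Zurek, Phys. Rev. Lett. **88**, 017901 (2001); L. Henderson and V. Vedral, J. Phys. A **34**, 6899 (2001).

[2] F. F. Fanchini, L. K. Castelano, M. F. Cornelio, and M. C. de Oliveira, New J. Phys. **14**, 013027 (2012).

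[3] M. Renger *et al.*, "Flow of quantum correlations in noisy two-mode squeezed microwave states," arXiv:2207.06090.

[4] G. Adesso and A. Datta, Phys. Rev. Lett. **105**, 030501 (2010), arXiv:1003.4979.

[5] P. Giorda and M. G. A. Paris, Phys. Rev. Lett. **105**, 020503 (2010).

[6] S. Pirandola, G. Spedalieri, S. L. Braunstein, N. J. Cerf, and S. Lloyd, Phys. Rev. Lett. **113**, 140405 (2014).

[7] G. Adesso, "Optimality of Gaussian Entanglement of Formation," arXiv:2608.01909.

[8] Y. Gao and G. Adesso, "Entanglement cost and classical capacity of multimode Gaussian states and channels," arXiv:2611.22915, Theorem 1.

[9] Y. Gao and G. Adesso, "Gaussian Is All You Need: Rényi Optimizers and Optical Channel Simulation," arXiv:2611.33955, Theorem 1 and Corollary 3.

[10] K. P. Seshadreesan and M. M. Wilde, Phys. Rev. A **92**, 042321 (2015).

[11] A. Botero and B. Reznik, Phys. Rev. A **67**, 052311 (2003).

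[12] M. Junge, R. Renner, D. Sutter, M. M. Wilde, and A. Winter, Ann. Henri Poincaré **19**, 2955 (2018).

[13] M. Koashi and A. Winter, Phys. Rev. A **69**, 022309 (2004).

[14] P. Marian and T. A. Marian, Phys. Rev. Lett. **101**, 220403 (2008); J. S. Ivan and R. Simon, arXiv:0808.1658; S. Tserkis and T. C. Ralph, Phys. Rev. A **96**, 062338 (2017).

[15] I. Devetak and A. Winter, Proc. R. Soc. A **461**, 207 (2005); S. Pirandola, R. García-Patrón, S. L. Braunstein, and S. Lloyd, Phys. Rev. Lett. **102**, 050503 (2009).

[16] A. Wehrl, Rep. Math. Phys. **16**, 353 (1979).
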